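\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\H{{\mathfrak A}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\Q{{\mathbb Q}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\ddt{\frac{\d}{\d t}}
\def\Re{\operatorname{Re}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Exponential decay for equations with memory]
{A short proof of exponential decay for equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabrizio, Giorgi and Pata showed that the equation of linear viscoelasticity
$$\ptt u(t)+A\Big[\alpha u(t)-\int_0^\ell\mu(s)u(t-s)\d s\Big]=0$$
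generates a contraction semigroup on the space of minimal states, and that
this semigroup is exponentially stable when $\mu'+\delta\mu\leq0$.
We give a shorter proof. The generator has an explicit inverse, which
yields the semigroup, and also the decay once the energy inequality is
applied both to a solution and to its primitive in time.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preamble}
\label{S1}

\subsection{The decay problem for equations with memory}
The displacement $u$ of a linearly viscoelastic solid obeys an equation
of the form
\begin{equation}
\label{ABS}
\ptt u(t)+A\Big[\alpha u(t)-\int_0^\ell\mu(s)u(t-s)\d s\Big]=0,
\end{equation}
where $A$ is a positive operator and $\mu$ is a nonincreasing kernel of
mass smaller than $\alpha$. After multiplying $A$ by a constant, and dividing
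$\alpha$ and $\mu$ by the same constant, one may suppose that
$\alpha-\int_0^\ell\mu=1$.
Dafermos \cite{DAF} made a dynamical system out of \eqref{ABS} by adding the
past history of $u$ to the unknowns. Distinct histories, however, can
produce the same motion. For this reason Fabrizio, Giorgi and Pata
\cite{FGP}, building on \cite{DFG,FL1}, work with the {\it minimal state}
$$\xi^t(\tau)=-\int_0^\ell\mu'(\tau+s)\big\{u(t)-u(t-s)\big\}\d s,$$
in terms of which \eqref{ABS} becomes
\begin{equation}
\label{SYS}
\begin{cases}
\ptt u(t)+A\Big[u(t)+\displaystyle\int_0^\ell\xi^t(\tau)\d\tau\Big]=0,\\
\pt\xi^t(\tau)=\partial_\tau\xi^t(\tau)+\mu(\tau)\pt u(t).
\end{cases}
\end{equation}
Their main theorem says that \eqref{SYS} generates a contraction semigroup,
which decays exponentially if $\mu'+\delta\mu\leq0$ for some $\delta>0$
\cite[Theorems 8.1 and 9.1]{FGP}. We prove both assertions under the same
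hypotheses. In particular, the delay $\ell$ may be finite or infinite, and
$\mu$ may be unbounded at the origin.

\subsection{Earlier proofs}
The dissipation in \eqref{SYS} controls $\xi^t$ only, so the task is to
recover $u$ and $\pt u$. The proofs known to us, in either framework, do
this in one of two ways.

The first is to test the equation with a weighted integral of the memory
variable \cite{ACS,CM,GPR,RIV,PAT}; see \cite{BOM} for a recent instance.
This is the way of \cite{FGP}. A functional built with a cut-off function
controls $\pt u$, up to an error containing $u$. A second functional
controls $u$, up to an error containing $\pt u$. The two are balanced against
each other, and a small multiple of the result is added to the energy.

The second is to pass to the frequency domain, by transforming the equation
\cite{FL} or by bounding the resolvent along the imaginary axis and invoking
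the Gearhart--Pr\"uss theorem \cite{LZ0,LZ}. The latter method has recently
been used for localized memory as well \cite{GAG}.

\subsection{The present argument}
Every solution of \eqref{SYS} has a primitive in time which is again a
solution. The state of this primitive is
$$\Big(\int_\tau^\ell\mu(s)\d s\Big)u(t)-\int_\tau^\ell\xi^t(s)\d s.$$
By the energy inequality, the state of {\it any} solution is square summable
in time. This applies to $\xi^t$ and to the expression above, so $u$ is square
summable too. Equipartition of energy then takes care of $\pt u$.

The three components are thus estimated one after the other. There is no
multiplier involving the memory, no cut-off, no error term to absorb, no
small parameter and no frequency analysis. Moreover, the primitive is found by
inverting the generator, and this same computation produces the semigroup.
It replaces the resolvent system and the elliptic problem solved in \cite{FGP}.

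Several ingredients are classical. Energy estimates for a time primitive go
back to Morawetz \cite{MOR}, and were used for $L^2$-bounds in exterior
domains by Ikehata and Matsuyama \cite{IM}. Obtaining a semigroup from the
invertibility of a dissipative operator is common practice \cite{LZ}. The
passage from square summability to exponential decay is the elementary
contraction case of Datko's theorem \cite{DAT}. What we have not met elsewhere
is the use of the dissipation of the primitive in place of the memory
multiplier.

\subsection{Plan of the paper}
Section~\ref{S2} lists the hypotheses. Sections~\ref{S3} and~\ref{S4}
construct the semigroup, and Section~\ref{S5} proves its exponential
stability. The spaces and operators are those of \cite{FGP}, but no result
of that paper is used. Section~\ref{S6} is a complement, not needed for the
main theorem, which extends the argument to all kernels for which exponential
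stability holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and Assumptions}
\label{S2}

\subsection{Notation}
Let $H\neq\{0\}$ be a separable real Hilbert space, and let $A$ be a
selfadjoint operator on $H$ with $A\geq\lambda_1>0$. The compactness of
$A^{-1}$, assumed in \cite{FGP}, will play no role. We put
$$V=\D(A^{1/2}),\qquad
\|u\|_V=\|A^{1/2}u\|_H\geq\sqrt{\lambda_1}\,\|u\|_H.$$
Let $\Omega=(0,\ell)$ with $0<\ell\leq\infty$. Functions on $\Omega$ are
extended by zero to $[\ell,\infty)$, and $D$ is the distributional derivative.
The letter $c$ stands for positive constants depending only on $\mu$ and
$\lambda_1$.

\subsection{Assumptions on the memory kernel}
Throughout, $\mu:\Omega\to(0,\infty)$ is nonincreasing, summable and locally
absolutely continuous, and $\mu(s)\to0$ as $s\to\ell$. We write
$$M(\tau)=\int_\tau^\ell\mu(s)\d s,\qquad \nu=\frac1\mu,\qquad
\nu(0)=\lim_{\tau\to0}\nu(\tau)\in[0,\infty).$$
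The hypothesis of the decay theorem is that, for some $\delta>0$,
\begin{equation}
\label{SUF}
\mu'+\delta\mu\leq0\quad\text{a.e.\ in }\Omega,
\end{equation}
or equivalently $\nu'\geq\delta\nu$. It implies, with $C=1$, the weaker
condition
\begin{equation}
\label{MU}
\mu(\tau+s)\leq C\e^{-\delta s}\mu(\tau),
\quad\forall\tau\in\Omega,\ \forall s\geq0.
\end{equation}
Neither condition is in force unless we say so.

\subsection{Facts on semigroups}
We use three textbook results about a linear operator $\B$ on a Hilbert space
\cite[Theorems 1.4.3, 1.4.6, 1.2.4 and 3.1.1]{PAZ}.
\begin{itemize}
\item[(a)] (Lumer--Phillips) Suppose that $\B$ is dissipative, that is,
$\l\B x,x\r\leq0$ on $\D(\B)$, and that $\lambda I-\B$ is onto for some
$\lambda>0$. Then $\D(\B)$ is dense and $\B$ generates a strongly continuous
semigroup of contractions.
\item[(b)] If $\B$ is a generator and $x\in\D(\B)$, then the orbit
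$\e^{t\B}x$ stays in $\D(\B)$ and is of class $C^1$, with derivative
$\B\e^{t\B}x=\e^{t\B}\B x$.
\item[(c)] The sum of a generator and a bounded operator is a generator.
\end{itemize}
The range condition in (a) holds whenever $\B$ has a bounded, everywhere
defined inverse, since $\lambda I-\B=(\lambda\B^{-1}-I)\B$ is then onto for
$0<\lambda<\|\B^{-1}\|^{-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The State Space}
\label{S3}

\noindent
The {\it state space} is the Hilbert space $\V=L^2_\nu(\Omega;V)$, with norm
$$\|\xi\|_\V^2=\int_0^\ell\nu(\tau)\|\xi(\tau)\|_V^2\d\tau.$$
It contains $\mu v$ for every $v\in V$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{L1}
\int_0^\ell\|\xi(\tau)\|_V\d\tau\leq\sqrt{M(0)}\,\|\xi\|_\V.
\end{equation}
Hence, if $\xi,D\xi\in\V$, then $\xi$ is absolutely continuous and has limits
$\xi(0)$ and $\xi(\ell)$ in $V$. Define
$$P\xi=D\xi,\qquad\D(P)=\big\{\xi\in\V:D\xi\in\V,\ \xi(\ell)=0\big\},$$
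and, for $\xi\in\V$,
$$(L(s)\xi)(\tau)=\xi(\tau+s),\qquad
(J\xi)(\tau)=\int_\tau^\ell\xi(s)\d s=\int_0^\infty(L(s)\xi)(\tau)\d s.$$

\begin{lemma}
\label{lemmaP}
If $\xi\in\D(P)$, then
$$2\l P\xi,\xi\r_\V
=-\nu(0)\|\xi(0)\|_V^2-\int_0^\ell\nu'(s)\|\xi(s)\|_V^2\d s\leq0.$$
\end{lemma}

\begin{proof}
Let $g=\|\xi\|_V^2$. The function $\nu g'=2\nu\l P\xi,\xi\r_V$ is summable, and
$\nu(\tau)=\nu(0)+\int_0^\tau\nu'$ with $\nu'\geq0$. By Fubini's theorem,
$$\int_0^\ell\nu(\tau)g'(\tau)\d\tau
=\nu(0)\int_0^\ell g'(\tau)\d\tau
+\int_0^\ell\nu'(s)\int_s^\ell g'(\tau)\d\tau\,\d s.$$
Since $g(\ell)=0$, we have $\int_s^\ell g'=-g(s)$ for $0\leq s<\ell$.
\end{proof}

\begin{lemma}
\label{lemmaJ}
Under \eqref{MU}, the operator $J$ is bounded on $\V$, and $P^{-1}=-J$.
\end{lemma}

\begin{proof}
Condition \eqref{MU} reads $\nu(\tau)\leq C\e^{-\delta s}\nu(\tau+s)$ for
$\tau+s<\ell$, whence
\begin{equation}
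\label{SHIFT}
\|L(s)\xi\|_\V\leq\sqrt C\,\e^{-\delta s/2}\|\xi\|_\V.
\end{equation}
Minkowski's integral inequality gives $\|J\|\leq2\sqrt C/\delta$.
Finally, $-J\xi$ is the only primitive of $\xi$ that vanishes at $\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup in the Extended State Space}
\label{S4}

\noindent
The {\it extended state space} is $\H=V\times H\times\V$, with
$$\|(u,v,\xi)\|_\H^2=\|u\|_V^2+\|v\|_H^2+\|\xi\|_\V^2.$$
System \eqref{SYS} is the equation $\ddt Z=\A Z$ for $Z=(u,\pt u,\xi)$, where
\begin{align*}
\A(u,v,\xi)&=\textstyle
\big(v,\,-A\big[u+\int_0^\ell\xi(\tau)\d\tau\big],\,P\xi+\mu v\big),\\
\D(\A)&=\textstyle\big\{(u,v,\xi)\in\H:
v\in V,\ u+\int_0^\ell\xi(\tau)\d\tau\in\D(A),\ \xi\in\D(P)\big\}.
\end{align*}

\begin{lemma}
\label{lemmaINV}
Under \eqref{MU}, the operator $\A:\D(\A)\to\H$ has the bounded inverse
\begin{equation}
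\label{INV}
\A^{-1}(u,v,\xi)=\Big(-A^{-1}v-\int_0^\ell F(\tau)\d\tau,\ u,\ F\Big),
\qquad F=Mu-J\xi.
\end{equation}
\end{lemma}

\begin{proof}
We solve $\A(U,W,F)=(u,v,\xi)$. The first component says that $W=u$.
The third then says that $PF=\xi-\mu u$, which by Lemma~\ref{lemmaJ} means
$F=J(\mu u-\xi)=Mu-J\xi$. The second says that $U+\int_0^\ell F=-A^{-1}v$.
These three relations also show that $(U,W,F)\in\D(\A)$.
Boundedness follows from Lemma~\ref{lemmaJ}, from \eqref{L1} and from
$A\geq\lambda_1$.
\end{proof}

\begin{theorem}
\label{SEMIGROUP}
For every kernel $\mu$, the operator $\A$ generates a contraction semigroup
$S(t)$ on $\H$. If $z\in\D(\A)$ and $S(t)z=(u(t),v(t),\xi^t)$, then
\begin{equation}
\label{ENE}
\ddt\|S(t)z\|_\H^2
=-\nu(0)\|\xi^t(0)\|_V^2-\int_0^\ell\nu'(\tau)\|\xi^t(\tau)\|_V^2\d\tau.
\end{equation}
\end{theorem}

\begin{proof}
Let $z=(u,v,\xi)\in\D(\A)$. Since $\l\mu v,\xi\r_\V=\l v,\int_0^\ell\xi\r_V$,
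the coupling terms cancel and
$$\l\A z,z\r_\H=\l P\xi,\xi\r_\V.$$
By Lemma~\ref{lemmaP}, $\A$ is dissipative. Once $\A$ is known to be a
generator, the same lemma and (b) give \eqref{ENE}, and with it the
contraction property. Under \eqref{MU}, $\A$ is a generator by
Lemma~\ref{lemmaINV} and (a). This is the only case needed for the decay.

For an arbitrary kernel, we replace $P$ by $P-I$ and $J$ by
$$(J_1\xi)(\tau)=\int_0^\infty\e^{-s}\xi(\tau+s)\d s.$$
As $\nu$ is nondecreasing, $\|L(s)\|\leq1$, and so $\|J_1\|\leq1$. Moreover,
$J_1\xi$ vanishes at $\ell$ and has derivative $J_1\xi-\xi$, while $P-I$ is
injective by Lemma~\ref{lemmaP}. Thus $(P-I)^{-1}=-J_1$.
Setting $\Q(u,v,\xi)=(0,0,\xi)$, we see that formula \eqref{INV} with
$F=J_1(\mu u-\xi)$ inverts the dissipative operator $\A-\Q$.
Hence $\A-\Q$ is a generator by (a), and $\A$ is one by (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
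\section{Exponential Stability}
\label{S5}

\subsection{Statement of the result}
The following is \cite[Theorem 9.1]{FGP}.

\begin{theorem}
\label{EXP}
If \eqref{SUF} holds, there are constants $K>1$ and $\omega>0$ for which
$$\|S(t)z\|_\H\leq K\e^{-\omega t}\|z\|_\H,
\quad\forall z\in\H,\ \forall t\geq0.$$
\end{theorem}

\subsection{Proof of Theorem \ref{EXP}}
Let $z\in\D(\A)$, and write $S(t)z=(u(t),v(t),\xi^t)$.

\smallskip
\noindent
{\it The state.} Since $\nu'\geq\delta\nu$, integration of \eqref{ENE} gives,
with $c=1/\delta$,
\begin{equation}
\label{XI}
\int_0^\infty\|\xi^t\|_\V^2\d t\leq c\|z\|_\H^2.
\end{equation}

\smallskip
\noindent
{\it The displacement.} Estimate \eqref{XI} holds for every initial datum in
$\D(\A)$, and in particular for $\A^{-1}z$. By (b), we have
$S(t)\A^{-1}z=\A^{-1}S(t)z$. By \eqref{INV}, the third component of this vector
is $Mu(t)-J\xi^t$. Therefore
$$\int_0^\infty\|Mu(t)-J\xi^t\|_\V^2\d t
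\leq c\|\A^{-1}z\|_\H^2\leq c\|z\|_\H^2.$$
Now $J$ is bounded, and $\|Mu(t)\|_\V^2=m\|u(t)\|_V^2$ with
$m=\int_0^\ell\nu M^2>0$. So the triangle inequality and \eqref{XI} yield
\begin{equation}
\label{U}
\int_0^\infty\|u(t)\|_V^2\d t\leq c\|z\|_\H^2.
\end{equation}

\smallskip
\noindent
{\it The velocity.} The first equation of \eqref{SYS}, tested with $u$, is the
equipartition identity
$$\|v\|_H^2=\ddt\l u,v\r_H+\|u\|_V^2+\int_0^\ell\l u,\xi^t(\tau)\r_V\d\tau.$$
Here $|\l u(t),v(t)\r_H|\leq c\|S(t)z\|_\H^2\leq c\|z\|_\H^2$ for all $t$.
Integrating in time, and using \eqref{L1}, \eqref{XI} and \eqref{U}, we get
\begin{equation}
\label{VEL}
\int_0^\infty\|v(t)\|_H^2\d t\leq c\|z\|_\H^2.
\end{equation}

\smallskip
\noindent
{\it Conclusion.} The norm of $S(t)z$ is nonincreasing. Adding
\eqref{XI}--\eqref{VEL}, we find $c_0>0$, independent of $z$, such that
$$T\|S(T)z\|_\H^2\leq\int_0^T\|S(t)z\|_\H^2\d t\leq c_0\|z\|_\H^2,
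\quad\forall T>0.$$
Take $T=4c_0$. Since $\D(\A)$ is dense, $\|S(T)\|\leq1/2$, and so
$\|S(t)\|\leq2^{-\lfloor t/T\rfloor}$. The theorem follows with $K=2$ and
$\omega=(\log2)/T$.
\qed

\begin{remark}
The function $F$ of \eqref{INV} occurs in \cite{FGP} in another role. When
$\xi$ comes from a past history, $F$ is the {\it state function} of that
paper, namely the forcing term through which the past acts on \eqref{ABS}.
The proof above rests on the fact that this function is itself the state of
another solution.
\end{remark}

\begin{remark}
Linearity is used when we pass to the primitive. The functionals of \cite{FGP}
keep the advantage of applying directly to semilinear equations.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General Kernels}
\label{S6}

\noindent
In Section~\ref{S5}, condition \eqref{SUF} served only to obtain \eqref{XI};
everything else needs just \eqref{MU}. We now show that \eqref{XI} also follows
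from \eqref{MU}, which allows $\mu$ to have flat zones.

\begin{theorem}
\label{SHARP}
The following are equivalent:
\begin{itemize}
\item[(i)] $S(t)$ is exponentially stable;
\item[(ii)] $\A:\D(\A)\to\H$ has a bounded inverse;
\item[(iii)] condition \eqref{MU} holds for some $C\geq1$ and $\delta>0$.
\end{itemize}
\end{theorem}

We do not claim the criterion as new. In the history framework, the necessity
of \eqref{MU} is due to Chepyzhov and Pata \cite{CP}, and its sufficiency to
Pata \cite{PAT,PAT2}. In the state framework, \cite[Section 9.1]{FGP} asserts
without proof the necessity, and the sufficiency under a restriction on the set
where $\mu'=0$. The use of transforms to obtain square summability is in the
spirit of \cite{FL}.

For $\tau\in\Omega$ and $\Re\lambda\geq0$, let
$$k(\tau,\lambda)=\int_0^\infty\e^{-\lambda s}\mu(\tau+s)\d s.$$
Fix a compact interval $\Omega_0\subset\Omega$ on which $\nu$ is not constant.

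\begin{lemma}
\label{lemmaK}
Under \eqref{MU}, we have for $\Re\lambda\geq0$
$$\int_0^\ell\nu(\tau)|k(\tau,\lambda)|^2\d\tau
\leq c\int_{\Omega_0}\nu'(\tau)|k(\tau,\lambda)|^2\d\tau.$$
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}
\label{PARTS}
\lambda k(\tau,\lambda)
=\int_0^\infty|\mu'(\tau+s)|\big(1-\e^{-\lambda s}\big)\d s.
\end{equation}
Hence $|\lambda k|\leq2\mu(\tau)$, while $|k|\leq M(\tau)\leq c\mu(\tau)$ by
\eqref{MU}. So the left-hand side of the claim is at most
$c(1+|\lambda|)^{-2}$.

For fixed $\tau$, the continuous function $k(\tau,\cdot)$ has no zeros. Indeed,
$k(\tau,0)=M(\tau)>0$, and for $\lambda\neq0$ the integral \eqref{PARTS} has
positive real part, because $\Re(1-\e^{-\lambda s})>0$ for almost every $s$ and
$\int_\tau^\ell|\mu'|=\mu(\tau)>0$. By the Riemann--Lebesgue lemma,
$\lambda k(\tau,\lambda)\to\mu(\tau)$ as $|\lambda|\to\infty$ in the closed
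half-plane. Thus
$$\gamma(\tau)=\inf_{\Re\lambda\geq0}(1+|\lambda|)|k(\tau,\lambda)|>0,$$
and $\gamma$ is measurable, being an infimum of continuous functions.
The integral on the right-hand side of the claim is at least
$(1+|\lambda|)^{-2}\int_{\Omega_0}\nu'\gamma^2$, and
$\int_{\Omega_0}\nu'\gamma^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
If (i) holds, then $z\mapsto-\int_0^\infty S(t)z\,\d t$ is a bounded inverse
of $\A$, which is (ii).

Assume (ii), and let $h=2\|\A^{-1}\|$. The third component of
$\A^{-1}(0,0,\xi)$ is $-J\xi$, so $2\|J\xi\|_\V\leq h\|\xi\|_\V$.
Given $\tau\in\Omega$ with $\tau+2h<\ell$, let $\xi$ equal a fixed unit vector
of $V$ on $(\tau+h,\tau+2h)$, and zero elsewhere. Then $\|J\xi\|_V=h$ on
$(\tau,\tau+h)$, whence
$$4h^3\nu(\tau)\leq4\|J\xi\|_\V^2\leq h^2\|\xi\|_\V^2\leq h^3\nu(\tau+2h).$$
Thus $\mu(\tau+2h)\leq\mu(\tau)/4$, which is also true when $\tau+2h\geq\ell$.
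Iteration gives (iii), with $C=4$ and $\delta=(\log2)/h$.

Assume (iii). To obtain (i), it is enough to prove \eqref{XI} for
$z=(u_0,v_0,\xi_0)\in\D(\A)$. The function $v(t)$ is the first component of
$S(t)\A z$, so it is bounded and continuous with values in $V$. By \eqref{L1},
$\xi^t$ belongs to $W^{1,1}(\R^+;V)$ and solves $\ddt\xi^t=D\xi^t+\mu v(t)$ in
$L^1(\R^+;V)$. Integrating along characteristics,
$$\xi^t=L(t)\xi_0+w^t,\qquad w^t(\tau)=\int_0^t\mu(\tau+s)v(t-s)\d s.$$
For $\Re\lambda>0$, the Laplace transform of $t\mapsto w^t(\tau)$ is
$k(\tau,\lambda)\hat v(\lambda)$, where $\hat v$ is the transform of $v$, with
values in the complexification of $V$. Multiply the inequality of
Lemma~\ref{lemmaK} by $\|\hat v(\lambda)\|_V^2$, integrate along the line
$\Re\lambda=\eps>0$, and apply Plancherel's theorem. Letting
$\eps\downarrow0$, we obtain by monotone convergence
$$\int_0^\infty\|w^t\|_\V^2\d t
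\leq c\int_0^\infty\!\!\int_{\Omega_0}\nu'(\tau)
\|\xi^t(\tau)-\xi_0(t+\tau)\|_V^2\d\tau\,\d t.$$
The right-hand side is at most $c\|z\|_\H^2$. Indeed, \eqref{ENE} and the
monotonicity of $\mu$ give, respectively,
$$\int_0^\infty\!\!\int_0^\ell\nu'(\tau)\|\xi^t(\tau)\|_V^2\d\tau\,\d t
\leq\|z\|_\H^2,\qquad
\int_0^\infty\|\xi_0(t+\tau)\|_V^2\d t\leq\mu(\tau)\|\xi_0\|_\V^2,$$
and $\nu'\mu$ is summable on $\Omega_0$. Together with \eqref{SHIFT}, which
bounds $L(t)\xi_0$, this proves \eqref{XI}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
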